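\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\past}[1]{{}^{\infty}#1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Infinitely many attractors for polygonal outer billiards with contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study outer billiards with contraction about convex polygons. These piecewise contractions of the plane are known to have finitely many periodic orbits for almost every choice of the polygon and of the contraction rate. We prove that this finiteness does not hold for all choices. For every contraction rate there is a polygon with infinitely many attracting periodic orbits and infinitely many attracting Cantor sets. It can be taken close to any given convex body, with a number of sides bounded independently of the rate. The proof combines an explicit piecewise homothety, built from the Tribonacci substitution, with a theorem that realizes piecewise homotheties as first return maps of outer billiards.
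\end{abstract}

\section{Introduction}

Let $P\subset\R^2$ be a convex polygon and let $\lambda\in(0,1)$. We write $x\wedge y:=\det(x,y)$. For every point $z\notin P$, except those of finitely many half-lines prolonging the sides, exactly one vertex $w$ of $P$ satisfies
\begin{equation}\label{SUPPORT}
(w-z)\wedge(w'-z)>0\qquad\forall\,w'\in P\setminus\{w\}.
\end{equation}
That is, $P$ lies on the left of the ray from $z$ through $w$. The \emph{outer billiard about $P$ with contraction $\lambda$} is the map
\[
T(z)=T_{P,\lambda}(z):=-\lambda z+(1+\lambda)w.
\]
It is injective, and it is a contracting homothety on each of finitely many cones. Our aim is to decide whether such a map must have finitely many periodic orbits.

The one-dimensional version of this question has a positive answer. Nogueira and Pires \cite{NP} proved that an injective piecewise contraction of a half-open interval with $n$ pieces has at most $n$ periodic orbits. In higher dimension, the general results concern typical maps. Bruin and Deane \cite{BD} showed that planar piecewise contracting similarities are asymptotically periodic for almost every position of the fixed points of their branches; see also \cite{GP,JL}. Piecewise affine conformal contractions always have zero entropy, unlike non-conformal ones \cite{KR}, but this does not bound the number of periodic orbits.

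Outer billiards with contraction were first studied by Del Magno, Gaiv\~ao and Gutkin \cite{DGG} and by Jeong \cite{J1,J2}. Two properties are observed in experiments \cite[Section 1]{J1}: there are finitely many periodic orbits, and every orbit converges to one of them. Both hold for every $\lambda$ when $P$ is a triangle, a parallelogram or a regular hexagon \cite{DGG,J2}. Gaiv\~ao \cite{G} proved that both hold for almost every pair $(P,\lambda)$. The second property has exceptions, since Jeong \cite{J1} found quadrilaterals with an attracting Cantor set by a reduction to an interval map. To our knowledge, it has remained open whether the first property has any exception.

Two definitions are needed to state the answer.

\begin{definition}
A point is \emph{regular} if all its iterates by $T$ are defined. By a \emph{periodic orbit} we always mean the orbit of a regular periodic point.
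\end{definition}

\noindent A small disc around such a point is reflected in the same vertices as its center. Hence every periodic orbit attracts a neighborhood of itself.

\begin{definition}
A \emph{Cantor attractor} of $T$ is a Cantor set which is the $\omega$-limit set of every point of some nonempty open set of regular points.
\end{definition}

\begin{theorem}\label{MAIN}
Let $K\subset\R^2$ be a convex body and let $\delta>0$. There is an integer $d$ with the following property. For every $\lambda\in(0,1)$ there is a convex polygon $P$ with at most $d$ vertices, at Hausdorff distance less than $\delta$ from $K$, such that

\noindent 1) $T_{P,\lambda}$ has infinitely many periodic orbits;

\noindent 2) $T_{P,\lambda}$ has infinitely many Cantor attractors.
\end{theorem}

The periods obtained in part 1) are $4N,24N,149N,\dots$, that is, a fixed integer $N$ times every third Tribonacci number. Part 1) shows that ``almost every'' cannot be replaced by ``every'' in the finiteness statement of \cite{G}. It also has a consequence for typical parameters. A periodic orbit is determined by finitely many strict inequalities, so it survives small changes of $\lambda$ and of the vertices. Therefore, near the pair $(P,\lambda)$ of the theorem, the number of periodic orbits is almost everywhere finite but exceeds any given bound on an open set. In particular, no estimate in terms of the number of pieces, like that of \cite{NP}, holds even generically.

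\begin{remark}
The polygon has to depend on $\lambda$: for a fixed polygon and small $\lambda$ there is a single periodic orbit \cite[Corollary 3.4]{DGG}. Our polygons have many sides, some of them very short, and we do not determine the least possible $d$. The case of regular polygons, for which finiteness is expected \cite{J2}, is not decided here.
\end{remark}

In Section \ref{PLAN} we construct two piecewise homotheties, one for each part of Theorem \ref{MAIN}. We then deduce that theorem from a realization result, Theorem \ref{REAL}, whose proof occupies Section \ref{PROOF}.

\section{Plan of the proof of Theorem \ref{MAIN}}\label{PLAN}

The proof rests on Theorems \ref{PERIODIC}, \ref{CANTOR} and \ref{REAL}. All three concern the following class of maps.

\begin{definition}[Patterns]
A \emph{pattern} consists of pairwise non-parallel unit vectors $e_1,\dots,e_r$ and a function $v:\{+,-\}^r\to\R^2$. Given a \emph{ratio} $\kappa\in(0,1)$ and \emph{offsets} $h=(h_1,\dots,h_r)\in\R^r$, we set
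\[
f_{\kappa,h}(z):=\kappa z+v(\mathbf s(z)),\qquad \mathbf s(z):=\big(\operatorname{sign}(e_i\wedge z-h_i)\big)_{1\leq i\leq r}.
\]
This map is defined outside the $r$ lines $e_i\wedge z=h_i$.
\end{definition}

Thus a pattern prescribes the directions of the discontinuity lines and the translation vectors. In our examples the pattern is fixed, the ratio is any small number, and the offsets depend on the ratio.

\subsection{Infinitely many periodic orbits}

Consider the alphabet $\{a,b,c\}$, and let $s\mapsto s^+$ be the cycle $a\mapsto b\mapsto c\mapsto a$. We use the Tribonacci substitution \cite{R} and its mirror image,
\[
\sigma:\ a\mapsto ab,\ b\mapsto ac,\ c\mapsto a,\qquad\qquad
\tau:\ a\mapsto ba,\ b\mapsto ca,\ c\mapsto a.
\]
A \emph{past} is a left-infinite word $U=\dots U_{-1}U_0$. For a nonempty finite word $W$ we write $\past W:=\dots WWW$. For all finite words $W$ and all pasts $U$,
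\begin{equation}\label{CONJ}
\sigma(W)a=a\tau(W)\qquad\text{and}\qquad\sigma(U)a=\tau(U).
\end{equation}
Two different pasts can be written uniquely as $U=U'sZ$ and $V=V'tZ$, with $Z$ finite and letters $s\neq t$. We call $(s,t)$ the \emph{type} of $(U,V)$.

Let $\Theta=\dots abacaba$ be the past that has all the words $\tau^k(a)$ as suffixes, so that $\tau(\Theta)=\Theta$. A \emph{cut} of a bi-infinite word is a position between two consecutive letters. It has a past $U$ and a next letter. If $U\neq\Theta$, the type of the cut is the type $(s,t)$ of $(U,\Theta)$, and we say that the cut is \emph{normal} if its next letter is $t$. The following lemma is a form of the classical description of the special factors of the Tribonacci word \cite{AR}.

\begin{lemma}\label{TAU}
1) If $(U,V)$ has type $(s,t)$, then $(\tau(U),\tau(V))$ has type $(s^+,t^+)$.

\noindent 2) Let $V$ be a past and $Y$ a finite word. If $a\tau(Y)$ is a suffix of $\tau(V)$, then $Y$ is a suffix of $V$. The same conclusion holds if $\tau(Y)$ is a suffix of $\tau(V)$ and $Y$ does not begin with $c$.

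\noindent 3) Let $X$ be a bi-infinite word and $k\geq0$. Every cut of $\tau^k(X)$ lying strictly inside one of the blocks $\tau^k(X_i)$ is normal.
\end{lemma}

\begin{proof}
For each letter $s$, the word $\tau(s)$ begins with $s^+$ and the word $a\tau(s)$ ends with $s^+a$. Hence $\tau(U'sZ)$ ends with $s^+a\tau(Z)$, which gives 1).

If $Y$ is not a suffix of $V$, write $Y=Y'sZ$ and $V=V'tZ$ with $s\neq t$. Then $\tau(V)$ ends with $t^+a\tau(Z)$, whereas $a\tau(Y)$ ends with $s^+a\tau(Z)$. So does $\tau(Y)$, unless $Y'$ is empty and $s=c$. This gives 2).

We prove 3) by induction, the case $k=0$ being empty. A cut inside a word $\tau(s)$ follows $b$ or $c$ and precedes $a$. It is normal because $\Theta$ ends with $a$. Every other cut in question is the image by $\tau$ of a cut strictly inside a block of $\tau^{k-1}(X)$. Under $\tau$, both letters of the type and the next letter are replaced by their successors, so normality is preserved.
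\end{proof}

Let $\varphi:=\sigma\circ\tau^2$, that is,
\[
\varphi(a)=aabacab,\qquad\varphi(b)=abacab,\qquad\varphi(c)=acab,
\]
and let $W_k:=\varphi^k(c)$ for $k\geq1$. These words begin with $a$, end with $b$, and have lengths $4,24,149,\dots$. Since $W_1$ is a suffix of $W_2$, each $W_k$ is a suffix of $W_{k+1}$. Let $\Gamma$ be the past that has all the $W_k$ as suffixes. Recall that a word is \emph{unbordered} if no nonempty proper prefix of it is also a suffix.

\begin{lemma}\label{WORDS}
Let $Y$ be a nonempty prefix of $W_k$. Consider the cut of the periodic word $\dots W_kW_kW_k\dots$ whose past is $(\past{W_k})Y$.

\noindent 1) $Y$ is a suffix of $\Gamma$ if and only if $Y=W_k$.

\noindent 2) If $Y$ is not a suffix of $\Theta$, then the cut is normal.

\noindent 3) If $Y$ is a suffix of $\Theta$, then either the cut has type $(b,a)$ and next letter $a$, or it has type $(c,a)$ and next letter $c$.
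\end{lemma}

\begin{proof}
Each word $\tau(s)$ contains a single $a$, at its end, and each $\sigma(s)$ contains a single $a$, at its beginning. So a prefix of $\tau(W)$ that ends with $a$ is $\tau(Y')$ for a nonempty prefix $Y'$ of $W$. Likewise, a prefix of $\sigma(W)$ that ends with $a$ is $\sigma(Y')a=a\tau(Y')$ for a possibly empty prefix $Y'$ of $W$.

\smallskip
\noindent 1) As $W_k$ is a suffix of $\Gamma$, it suffices to prove that $W_k$ is unbordered. Suppose that $W$ is unbordered and does not begin with $c$. A nonempty proper prefix of $\tau(W)$ which is also a suffix ends with $a$, so it is $\tau(Y')$ for a nonempty proper prefix $Y'$ of $W$. By Lemma \ref{TAU} 2), applied to $V=\past W$, the word $Y'$ is a suffix of $W$, a contradiction. Thus $\tau(W)$ is unbordered. By mirror symmetry, if $W$ is unbordered and does not end with $c$, then $\sigma(W)$ is unbordered.

Now $W_1=acab$ is unbordered, $W_k$ begins with $a$, $\tau(W_k)$ begins with $b$, and $\tau^2(W_k)$ ends with $a$. The claim follows by induction.

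\smallskip
\noindent 2) By \eqref{CONJ}, our periodic word is a shift of $\tau^{3k}(\dots ccc\dots)$, and $|W_k|=|\tau^{3k}(c)|$. Call a cut \emph{exceptional} if its past is $\tau^{3k}(\past c)$. By Lemma \ref{TAU}, all other cuts are normal, and an exceptional cut has type $(c,a)$. By periodicity, its next letter is the first letter of $\tau^{3k}(c)$, which is $c$. The last $|W_k|$ letters of its past form the word $\tau^{3k}(c)=\tau^{3k-1}(a)$, a suffix of $\Theta$. So $Y$ is a suffix of $\Theta$ at an exceptional cut, and 2) follows.

\smallskip
\noindent 3) A cut of type $(b,a)$ is not exceptional, so its next letter is $a$. It is therefore enough to prove, by induction on $k$, that the cut has type $(b,a)$ or is exceptional. We use the identity $\varphi(U)a=\tau^3(U)$, which follows from \eqref{CONJ}.

For $k=1$ the only possibility is $Y=a$, and $(\past{W_1})a=\tau^3(\past c)$.

Let $Y$ be a nonempty prefix of $W_{k+1}=\sigma(\tau^2(W_k))$ and a suffix of $\Theta$. It ends with $a$, so $Y=a\tau(Y_2)$ for a prefix $Y_2$ of $\tau^2(W_k)$. By Lemma \ref{TAU} 2), $Y_2$ is a suffix of $\Theta$. If $Y_2$ is empty, the past of the cut is $\tau^3(\past{W_k})$, and its type is $(b,a)$ because $W_k$ ends with $b$.

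Otherwise $Y_2=\tau(Y_1)$ for a nonempty prefix $Y_1$ of $\tau(W_k)$. Since $Y_1$ begins with $b$, it is a suffix of $\Theta$. In the same way $Y_1=\tau(Y_0)$, where $Y_0$ is a nonempty prefix of $W_k$ and a suffix of $\Theta$. Then
\[
(\past{W_{k+1}})Y=\varphi(\past{W_k})\,a\,\tau^3(Y_0)=\tau^3\big((\past{W_k})Y_0\big).
\]
As $\tau^3$ preserves types, the induction hypothesis concludes the proof.
\end{proof}

We now turn these rules into a planar map. Add a fourth letter $*$, to be thought of as a marked $a$, and set
\[
v_a:=(0,0),\qquad v_b:=(-1,1),\qquad v_c:=(1,1),\qquad v_*:=(0,1).
\]
Fix $\kappa\in(0,1/10]$. For a past $U$ on these four letters let $\pi(U):=\sum_{i\geq0}\kappa^iv_{U_{-i}}$, so that $\pi(Us)=\kappa\pi(U)+v_s$. Given $z\in\R^2$, write $(x,y):=z-\pi(\Theta)$ and $(x',y'):=z-\pi(\Gamma)$. Outside the six lines
\[
x=0,\qquad 2y=\pm x,\qquad y=2x,\qquad y'=\pm3x',
\]
define $f_1(z):=\kappa z+v_{s(z)}$, where $s(z):=*$ if $y'>3|x'|$, and otherwise
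\begin{equation}\label{RULE}
s(z):=\begin{cases}
b&\text{if } x>0\text{ and }2y<x,\\
c&\text{if } x<0\text{ and }2y<-x,\quad\text{or if } x>0\text{ and }y>2x,\\
a&\text{in the remaining cases.}
\end{cases}
\end{equation}
The pattern of $f_1$ does not depend on $\kappa$. The essential feature is that $v_*-v_a$ is vertical. The five oblique lines detect the last mark of a past, while the vertical line ignores marks and can read older letters.

\begin{theorem}\label{PERIODIC}
For every $\kappa\in(0,1/10]$ and every $k\geq1$, the map $f_1$ has a periodic orbit of least period $|W_k|$, which avoids the six lines and lies in the disc $|z|<2$.
\end{theorem}

\begin{proof}
In the word $\dots W_kW_kW_k\dots$, replace the first letter of each copy of $W_k$ by $*$. Let $U$ be the past of a cut of this marked word. The suffix of $U$ that starts at its last $*$ corresponds to a nonempty prefix $Y$ of $W_k$. We claim that $z:=\pi(U)$ avoids the six lines and that $s(z)$ is the next letter of the cut.

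Let $V\in\{\Theta,\Gamma\}$. Then $U\neq V$, since $V$ has no mark. If $(U,V)$ has type $(s,t)$, then for some $j\geq0$
\[
z-\pi(V)=\kappa^j(v_s-v_t+E),\qquad |E|\leq\frac{2\kappa}{1-\kappa}\leq\frac29 .
\]
The possible vectors $v_s-v_t$ are
\begin{equation}\label{LIST}
\begin{array}{llll}
t=a:&(-1,1),&(1,1),&(0,1),\\
t=b:&(1,-1),&(2,0),&(1,0),\\
t=c:&(-1,-1),&(-2,0),&(-1,0).
\end{array}
\end{equation}
Each is at distance at least $1/\sqrt{10}>2/9$ from the lines through the origin with slopes $\pm1/2$, $2$, $\pm3$. Each one except $(0,1)$ is at distance at least $1$ from the vertical axis. So the error $E$ affects none of the inequalities defining $s(z)$, apart from the sign of $x$ when $v_s-v_t=(0,1)$. This vector occurs only for the type $(*,a)$, hence exactly when $Y$ is a suffix of $V$.

Take $V=\Gamma$. By Lemma \ref{WORDS} 1), we have $y'>3|x'|$ if and only if $Y=W_k$, that is, if and only if the next letter is $*$. It remains to show that $x\neq0$ and that \eqref{RULE} gives the next letter of the unmarked word.

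Take $V=\Theta$. If $Y$ is not a suffix of $\Theta$, then the letter $t$ is the same for the marked and the unmarked past. It is the next letter by Lemma \ref{WORDS} 2). Inspection of \eqref{LIST} shows that \eqref{RULE} also gives $t$.

If $Y$ is a suffix of $\Theta$, then $y>2|x|$. The first coordinates of $v_b,v_a,v_*,v_c$ are $-1,0,0,1$. So $x$ does not change when the marks are erased, and its sign is determined by the type of the unmarked cut. We apply Lemma \ref{WORDS} 3). For the type $(b,a)$ we get $x<0$, and \eqref{RULE} gives $a$. For the type $(c,a)$ we get $x>0$, and \eqref{RULE} gives $c$. This proves the claim.

The points $\pi(U)$ therefore form a periodic orbit. Its least period is $|W_k|$, because $*$ occurs once every $|W_k|$ steps. Finally, $|\pi(U)|\leq\sqrt2/(1-\kappa)<2$.
\end{proof}

\subsection{Infinitely many Cantor sets}

The second example is the Cartesian square of a contracted rotation with irrational rotation number. Such interval maps are well known \cite{BC,LN}; we derive the few facts that we need.

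Let $\psi$ be the substitution $0\mapsto10$, $1\mapsto0$, and let $\Xi$ be the past that has all the words $\psi^k(0)$ as suffixes. For a binary past put $\pi_0(U):=\sum_{i\geq0}\kappa^iU_{-i}$, and let $\xi:=\pi_0(\Xi)$. Define
\[
g(x):=\begin{cases}\kappa x+1&\text{if }x<\xi,\\ \kappa x&\text{if }x>\xi,\end{cases}
\qquad\qquad f_2(x,y):=(g(x),g(y)).
\]
The continuity pieces of $f_2$ are four open quadrants.

\begin{theorem}\label{CANTOR}
For every $\kappa\in(0,1/10]$ there are nonempty open rectangles $O_j$ and pairwise disjoint Cantor sets $\Lambda_j$, $j\geq0$, with the following properties. The $f_2$-orbit of each $z\in O_j$ is defined for all times, stays in the disc of radius $2$ about the origin, and has $\omega$-limit set $\Lambda_j$. Moreover, the accumulation set of the part of this orbit lying in a given quadrant is independent of $z\in O_j$, and is empty or a Cantor set.
\end{theorem}

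\begin{proof}
Let $u=u_0u_1\dots$ be the Fibonacci word, fixed by $0\mapsto01$, $1\mapsto0$. Then $0\psi(u)=u$, so $\psi$ exchanges the bi-infinite words $\Xi\,.\,01u$ and $\Xi\,.\,10u$. Parts 1) and 3) of Lemma \ref{TAU} hold for $\psi$ and $\Xi$ with the same proof, taking $0$ in place of $a$ and $s^+:=1-s$. Any cut to the right of the dot lies strictly inside a block of $\psi^{2k}$ for large $k$. Hence it is normal. At a normal cut with past $U$, the next letter is $1$ if $\pi_0(U)<\xi$ and $0$ if $\pi_0(U)>\xi$.

Consequently, the two distinct points $\pi_0(\Xi10)$ and $\pi_0(\Xi01)$ both have itinerary $u$ under $g$. By induction, so does every point $x$ of the open interval $J$ between them:
\[
g^n(x)=\kappa^nx+\sum_{i=0}^{n-1}\kappa^iu_{n-1-i}\in\Big[0,\frac1{1-\kappa}\Big].
\]
Put $O_j:=J\times g^j(J)$. Let $\Omega$ be the set of pasts all of whose finite suffixes occur in $u$. Since $u$ is uniformly recurrent and not periodic, $\Omega$ is a Cantor set and contains no periodic past. Write $U^{(j)}$ for $U$ with its last $j$ letters deleted. The formula above shows that the $\omega$-limit set of every point of $O_j$ is
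\[
\Lambda_j:=\big\{\big(\pi_0(U^{(j)}),\pi_0(U)\big):U\in\Omega\big\}.
\]
As $\pi_0$ is continuous and injective, $\Lambda_j$ is homeomorphic to $\Omega$. A common point of $\Lambda_j$ and $\Lambda_{j'}$ with $j\neq j'$ would give $U^{(j)}=U^{(j')}$ for some $U\in\Omega$, hence a periodic past in $\Omega$.

Finally, the visits to a given quadrant are the steps at which a given pair of letters is appended. The points reached just after these visits accumulate exactly on the subset of $\Lambda_j$ where $U^{(j)}$ and $U$ end with these letters. This subset is open and closed in $\Lambda_j$. Taking its preimage by the corresponding affine branch gives the last assertion.
\end{proof}

The link with outer billiards is the next theorem. In it, $B$ denotes the closed disc of radius $R$ about the origin. A \emph{cell} is the set of points of $B$, outside the lines, at which $\mathbf s(z)$ takes a given value.

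\begin{theorem}[Realization]\label{REAL}
Fix a pattern, a radius $R>0$, a convex body $K$ and $\delta>0$. There is an even integer $n$ such that, for every $\lambda\in(0,1)$, there is $M_0$ with the following property. Let $M\geq M_0$, $N:=nM$, $\kappa:=\lambda^N$ and $h\in[-R,R]^r$. Then there are a convex polygon $P$ with at most $2n$ vertices, at Hausdorff distance less than $\delta$ from $K$, and an invertible affine map $H$, such that $T=T_{P,\lambda}$ satisfies the following on every cell $C$:

\noindent 1) for $0\leq t\leq N$, the map $T^t\circ H$ is defined on $C$ and is the restriction of an invertible affine map;

\noindent 2) for $0<t<N$, the closure of $T^t(H(C))$ is disjoint from $H(B)$;

\noindent 3) $T^N\circ H=H\circ f_{\kappa,h}$ on $C$.
\end{theorem}

\noindent The proof is postponed to Section \ref{PROOF}.

\subsection{Proof of Theorem \ref{MAIN}}

We place the two examples side by side. Let $p:=(-100,200)$, let $\mathcal R$ be the rotation by $\pi/4$, and put $A(z):=p/(1-\kappa)+\mathcal Rz$. For $\kappa\leq1/10$, define $f:=f_1$ below the horizontal line at height $100$, and $f:=A\circ f_2\circ A^{-1}$ above it.

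This involves nine lines: one is vertical, and the others have slopes $\pm1/2$, $2$, $\pm3$, $\pm1$ and $0$. The translation vectors are $v_a,v_b,v_c,v_*$ and those of $p+\mathcal R\{0,1\}^2$. Thus $f=f_{\kappa,h}$ for a pattern independent of $\kappa$, with offsets $h=h(\kappa)\in[-R,R]^9$, where $R:=300$.

Let $D_1$ and $D_2$ be the discs of radius $2$ about $0$ and $p/(1-\kappa)$. Both lie in $B$, on opposite sides of the horizontal line. The point $p$ is at distance greater than $30$ from each line through the origin having one of the nine directions. The six lines of $f_1$ meet $D_1$, so they miss $D_2$. Similarly, the two lines of $A\circ f_2\circ A^{-1}$ miss $D_1$. Hence the orbits of Theorem \ref{PERIODIC}, and the images by $A$ of those of Theorem \ref{CANTOR}, are orbits of $f$ in $B$ that avoid all nine lines.

Apply Theorem \ref{REAL} to this pattern and put $d:=2n$. Given $\lambda$, choose $M\geq M_0$ with $\kappa=\lambda^{nM}\leq1/10$, and take $h=h(\kappa)$. We obtain $P$ and $H$.

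\smallskip
\noindent 1) By Theorem \ref{REAL}, $H$ sends each periodic point of Theorem \ref{PERIODIC} to a regular periodic point of $T$ of least period $N|W_k|$. These periods are pairwise different.

\smallskip
\noindent 2) The open set $H(A(O_j))$ consists of regular points. Inside $D_2$, the cells correspond to the four quadrants of $f_2$. So the $\omega$-limit set of a point of $H(A(O_j))$ is the union, over $0\leq t<N$ and over the quadrants, of invertible affine images of the accumulation sets in Theorem \ref{CANTOR}. It does not depend on the point. It is a nonempty finite union of Cantor sets, hence a Cantor set. By part 2) of Theorem \ref{REAL}, its intersection with $H(B)$ is $H(A(\Lambda_j))$. Different values of $j$ thus give different Cantor attractors. \qed

\section{Proof of Theorem \ref{REAL}}\label{PROOF}

A very short side of a polygon acts on the orbits that graze it like a fault: it displaces one half-plane, relative to the other, parallel to their common boundary. The sense of the displacement is imposed by convexity, and the directions of successive sides must turn counterclockwise. Subsection \ref{SLIDES} shows that, in spite of these constraints, such maps can move finitely many points arbitrarily. In Subsection \ref{TESTS} we use this to reproduce a pattern at a small scale. Subsection \ref{WAIT} shows how to reach that scale by letting the orbits make many idle turns, which keeps the number of sides bounded. The polygon is built in Subsection \ref{END}.

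\subsection{Preliminary results on slides}\label{SLIDES}

\begin{definition}[Slides and chains]
Let $e$ be a unit vector, $h\in\R$ and $\ell>0$. The \emph{slide} with direction $e$, offset $h$ and length $\ell$ is the map
\[
S_{e,h,\ell}(z):=\begin{cases}z+\ell e&\text{if }e\wedge z>h,\\ z&\text{if }e\wedge z<h.\end{cases}
\]
A \emph{chain} is a finite composition of translations and slides in which the directions of the slides, in order of application, have angles $\alpha_1<\dots<\alpha_m<\alpha_1+2\pi$. It is defined at the points that meet none of the lines $e\wedge z=h$ on the way.
\end{definition}

\noindent A translation can be moved past a slide at the cost of changing the offset of the slide.

\begin{lemma}\label{TRANSPORT}
Let $I$ be an open interval of angles. Let $p_1,\dots,p_k$ be distinct points, and let $q_1,\dots,q_k$ be distinct points. There is a chain with angles in $I$ which, for every $i$, equals $z\mapsto z+q_i-p_i$ on a neighborhood of $p_i$.
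\end{lemma}

\begin{proof}
Suppose that points $z_1,\dots,z_k$ have distinct heights $e\wedge z_i$. Call a displacement $z_i\mapsto z_i+F_ie$ a \emph{shear} if the numbers $F_i$ are strictly ordered in the same way as the heights. A shear is produced by a translation and $k-1$ slides of direction $e$, with one line between any two consecutive heights. We first go from $(p_i)$ to $(q_i)$ by five shears.

Choose unit vectors $e^1,\dots,e^5$ with increasing angles in a subinterval of $I$ of length less than $\pi$. We choose them so that each of the vectors $x^1:=(e^1\wedge p_i)_i$ and $x^5:=(e^5\wedge q_i)_i$ of $\R^k$ has distinct entries. Let $D_t:=e^t\wedge e^{t+1}>0$. Fix $\nu>0$ such that
\[
x^3:=\frac{x^1}{D_2}+\frac{\nu x^5}{D_3}
\]
has distinct entries. For $L>0$ put $x^2:=-Lx^1$ and $x^4:=-L\nu x^5$. Define $p_i^0:=p_i$, $p_i^5:=q_i$ and
\[
p_i^t:=\frac{x_i^t\,e^{t+1}-x_i^{t+1}e^t}{D_t}\qquad(1\leq t\leq4).
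\]
For $1\leq t\leq5$ we have $e^t\wedge p_i^{t-1}=e^t\wedge p_i^t=x_i^t$. Hence $p_i^t-p_i^{t-1}=F_i^te^t$ for some $F^t\in\R^k$. Taking the wedge product with a neighboring direction gives
\[
F^1_i=\frac{e^2\wedge p_i-x^2_i}{D_1},\qquad F^5_i=\frac{e^4\wedge q_i-x^4_i}{D_4},\qquad
F^t=c_tx^t-\frac{x^{t-1}}{D_{t-1}}-\frac{x^{t+1}}{D_t}\quad(t=2,3,4),
\]
where $c_t:=(e^{t-1}\wedge e^{t+1})/(D_{t-1}D_t)>0$. As $L\to\infty$,
\begin{gather*}
F^1=\frac{L}{D_1}x^1+O(1),\qquad F^2=c_2x^2+O(1),\qquad F^3=(c_3+L)x^3,\\
F^4=c_4x^4+O(1),\qquad F^5=\frac{L\nu}{D_4}x^5+O(1).
\end{gather*}
The gaps between the entries of $x^2$, and of $x^4$, are proportional to $L$. So for large $L$ each $F^t$ is strictly ordered like $x^t$, and the five displacements are shears.

It remains to make the directions strictly increasing. Move all the translations to the end. We get slides with directions $e_{(j)}$ and lengths $\ell_j$, followed by a translation by some $y$, such that
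\begin{equation}\label{LINEAR}
q_i-p_i=y+\sum_j\chi_{ij}\,\ell_j\,e_{(j)}\qquad(1\leq i\leq k).
\end{equation}
Here $\chi_{ij}\in\{0,1\}$ records whether the $j$-th slide moves the $i$-th point. With the $\chi_{ij}$ fixed, the right-hand side is a linear map from the variables $(y,(\ell_j))$ to $(\R^2)^k$. It is surjective. Indeed, $y$ and the slides of the first shear span all the displacements parallel to $e^1$, and $y$ and those of the second shear span all the displacements parallel to $e^2$.

Perturb the directions slightly so that their angles increase strictly. By surjectivity, \eqref{LINEAR} still has a solution close to the original one. For a small perturbation the lengths remain positive, and each point remains strictly on the same side of each line. This gives the required chain.
\end{proof}

\subsection{Testing and erasing the signs}\label{TESTS}

From now on the pattern and $R$ are fixed. We measure angles from a unit vector $e_0$ parallel to none of $e_1,\dots,e_r$. Replacing some pairs $(e_i,h_i)$ by $(-e_i,-h_i)$, renumbering, and modifying $v$ accordingly, we may assume that $e_1,\dots,e_r$ have angles $0<\alpha_1<\dots<\alpha_r<\pi$.

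During the first half-turn, the chain below computes the signs of a point. During the second it erases them and keeps only the value of $v$. This is the scheme of Bennett's reversible computation \cite{B}.

\begin{lemma}\label{INNER}
There is $\kappa_0\in(0,1)$ such that, for all $\kappa\in(0,\kappa_0]$ and $h\in[-R,R]^r$, some chain $G_0$ with angles in $(0,2\pi)\setminus\{\pi\}$ satisfies
\[
G_0(\kappa z)=f_{\kappa,h}(z)
\]
on every cell. The set of slides that move $\kappa z$ depends only on the cell of $z$. Of the slides of $G_0$, there are $2r$ whose offsets are $\pm\kappa h_i$, and all the other data of $G_0$ are independent of $\kappa$ and $h$.
\end{lemma}

\begin{proof}
Write $\zeta:=\kappa z$ and $\mathbf s(z)=(s_1,\dots,s_r)$, so that $s_i$ is the sign of $e_i\wedge\zeta-\kappa h_i$. At each stage of the construction, $z$ has a \emph{label}, which is a function of $\mathbf s(z)$. The current image of $\zeta$ is $\zeta+p$, where the \emph{position} $p$ depends only on the label, and distinct labels have distinct positions. We keep track of the labels of all $2^r$ sign vectors, whether or not their cells are empty. Initially there is one label, at position $0$.

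Lemma \ref{TRANSPORT} allows us to send the positions to any other distinct points, using angles in any prescribed interval, provided $|\zeta|$ is small. We do this before each of the $2r$ slides below, and once after the last one. These slides have the angles
\[
\alpha_1<\dots<\alpha_r<\alpha_1+\pi<\dots<\alpha_r+\pi,
\]
and each time we use an interval that lies in the appropriate gap and avoids $\pi$.

\smallskip
\noindent\emph{Tests.} For $i=1,\dots,r$, the current label is $(s_1,\dots,s_{i-1})$. Send the positions to distinct even multiples of $e_i$, and apply $S_{e_i,\kappa h_i,1}$. Since $e_i\wedge(\zeta+p)=e_i\wedge\zeta$, this adds $e_i$ exactly when $s_i=+$. The new labels $(s_1,\dots,s_i)$ have distinct positions.

\smallskip
\noindent\emph{Erasures.} After the tests, write the label as $(\bar v;s_1,\dots,s_r)$, with $\bar v:=v(\mathbf s(z))$. For $i=1,\dots,r$, the current label is $(\bar v;s_i,\dots,s_r)$. Number the possible values of $(\bar v;s_{i+1},\dots,s_r)$ by distinct integers $j$. Send the position to $2je_i$ if $s_i=+$, and to $(2j+1)e_i$ if $s_i=-$. Then apply $S_{-e_i,-\kappa h_i,1}$, which adds $-e_i$ exactly when $s_i=-$. In both cases the new position is $2je_i$, so we may take $(\bar v;s_{i+1},\dots,s_r)$ as the new label.

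\smallskip
At the end the label is $\bar v$, and we send its position to the point $\bar v$. The image of $\zeta$ is then $\kappa z+v(\mathbf s(z))$. We have used Lemma \ref{TRANSPORT} finitely many times, with data independent of $\kappa$ and $h$. The neighborhoods that it provides contain discs of a common radius $\rho\in(0,R)$, and we take $\kappa_0:=\rho/R$.
\end{proof}

\subsection{Idle turns}\label{WAIT}

One turn around the polygon will contract by a factor $\mu$ which may be close to $1$. We add three slides, whose effect is that a point is merely multiplied by $\mu$ during $M-1$ turns, and undergoes $G_0$ during the $M$-th turn. Let $m$ be the number of slides of $G_0$ plus three.

\begin{lemma}\label{IDLE}
For every $\mu\in(0,1)$ there is $M_0$ with the following property. For $M\geq M_0$, $\kappa:=\mu^M$ and $h\in[-R,R]^r$, there are a chain $G$ with $m$ slides and an invertible affine map $H_0$ such that, on every cell,
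\[
G\big(\mu^jH_0(z)\big)=\mu^jH_0(z)\quad(1\leq j<M),\qquad\quad G\big(\mu^MH_0(z)\big)=H_0\big(f_{\kappa,h}(z)\big).
\]
The set of slides that move $\mu^jH_0(z)$ depends only on $j$ and on the cell of $z$. Moreover, $\mu^jH_0(B)\cap H_0(B)=\emptyset$ for $j\geq1$.
\end{lemma}

\begin{proof}
Let $e'$ and $e''$ be the unit vectors of angles $2\pi-2\beta$ and $2\pi-\beta$, where $\beta\in(0,\pi/4)$ is so small that they come after all the directions of $G_0$. Then $e_0+e'=2\cos\beta\,e''$ and $e'\wedge e_0>0$.

Let $q_0$ be a nonzero vector of angle $-\pi/2$. Thus $e_0\wedge q_0<0$ and $b_0:=-e''\wedge q_0>0$. We take $q_0$ short enough to ensure the following three conditions. First,
\[
q_0=e_0+\ell'e'-\ell''e''\qquad\text{with }\ell',\ell''>0.
\]
Second, the segment $\Sigma:=[-e_0,-e_0+q_0]$ meets no line through the origin parallel to a slide of $G_0$. Third, there is $h'<0$ with $e'\wedge\zeta<h'$ for all $\zeta\in\Sigma$.

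For $\eta>0$ and $o\in\R^2$, the map $G_1(\zeta):=o+\eta\,G_0((\zeta-o)/\eta)$ is a chain with the same directions as $G_0$. Its lengths and translations are $O(\eta)$, and its offsets are $O(\eta+|o|)$. So, when $\eta$ and $|o|$ are small, a fixed neighborhood of $\Sigma$ stays on one side of each of its lines. On this neighborhood $G_1$ is the translation by $\eta y$, for a vector $y$ independent of $\eta,o,\kappa,h$. Define
\[
q:=q_0-\eta y,\qquad o:=\frac{\kappa q}{1-\kappa},\qquad H_0(z):=\frac{q}{1-\kappa}+\eta z.
\]
We take $\eta$ and $\kappa$ small in terms of $\mu$, with $\kappa\leq\kappa_0$; this is the condition $M\geq M_0$. As $\eta,\kappa\to0$, the map $H_0$ tends to $q_0$ uniformly on $B$. In particular, we may assume that
\begin{equation}\label{RATIO}
\mu^{1/3}<\frac{e_0\wedge H_0(z)}{e_0\wedge q_0}<\mu^{-1/3}\qquad\forall\,z\in B,
\end{equation}
which implies the last assertion of the lemma.

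Call the points $\mu^jH_0(z)$ with $1\leq j<M$ \emph{idle}, and the points $\mu^MH_0(z)=o+\eta\kappa z$ \emph{active}. Idle points are uniformly close to the segment $[0,q_0]$, and active points are close to $0$. The chain $G$ consists of four steps.

\smallskip
\noindent\emph{Step 1.} Apply $S_{e_0,h_0,1}$ with $h_0:=\mu^{M-1/2}\,e_0\wedge q_0$, and translate by $-e_0$. By \eqref{RATIO}, we have $e_0\wedge\zeta>h_0$ at active points and $e_0\wedge\zeta<h_0$ at idle points. So active points are unchanged, and idle points are moved by $-e_0$, which brings them close to $\Sigma$.

\smallskip
\noindent\emph{Step 2.} Apply $G_1$. Idle points are moved by $\eta y$. By Lemma \ref{INNER}, the active point $o+\eta\kappa z$ goes to $o+\eta f_{\kappa,h}(z)$, which is still close to $0$.

\smallskip
\noindent\emph{Step 3.} Apply $S_{e',h',\ell'}$ and translate by $-\ell'e'$. Active points are unchanged. The idle point $\zeta=\mu^jH_0(z)$ is now at
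\[
\zeta-e_0+\eta y-\ell'e'=\zeta-q-\ell''e''.
\]
The wedge product of $e''$ with this point is close to $(1-\mu^j)b_0\geq(1-\mu)b_0$, uniformly in $j$ and $z$.

\smallskip
\noindent\emph{Step 4.} Apply $S_{e'',h'',\ell''}$ with $h'':=(1-\mu)b_0/2$, and translate by $q$. The slide moves the idle points and not the active ones. So the idle point ends at $\zeta$, and the active point ends at
\[
o+q+\eta f_{\kappa,h}(z)=H_0\big(f_{\kappa,h}(z)\big).
\]

The angles used increase strictly in $[0,2\pi)$, so $G$ is a chain with $m$ slides. The assertion on the slides that move a point follows from the four steps and Lemma \ref{INNER}.
\end{proof}

\subsection{End of the proof of Theorem \ref{REAL}}\label{END}

It remains to convert a chain into a polygon. We start from a polygon with a periodic orbit that visits the vertices in order (a Fagnano orbit, see \cite{DGG}), and replace some vertices by short sides.

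\begin{lemma}\label{POLYGON}
Given $K$, $\delta$ and $m\geq1$, there is an even integer $n\geq2m$ with the following property. Let $\lambda\in(0,1)$, let $G$ be a chain with $m$ slides, and let $B'\subset\R^2$ be bounded. Then there are a convex polygon $P$ with at most $n+m$ vertices, at Hausdorff distance less than $\delta$ from $K$, and an invertible affine map $H_1$, such that
\[
T_{P,\lambda}^n\big(H_1(\zeta)\big)=H_1\big(G(\lambda^n\zeta)\big)
\]
for every $\zeta\in B'$ at which the right-hand side is defined. The vertices used by this orbit depend only on the set of slides that move $\lambda^n\zeta$. Its points at times $1,\dots,n-1$ stay at a distance from $H_1(B')$ which is bounded below by a positive constant.
\end{lemma}

\begin{proof}
Take a smooth convex body $K'$ with positive curvature within $\delta/3$ of $K$. For angles $\beta_0<\dots<\beta_{n-1}<\beta_0+2\pi$, let $u_t$ be the unit vector of angle $\beta_t$. Let $L_t$ be the tangent line of direction $u_t$ that has $K'$ on its left. If the cyclic gaps between the angles are small, these lines bound a polygon close to $K'$, with short sides and with vertices $z_t:=L_{t-1}\cap L_t$ (indices modulo $n$). So there is $n_1\geq3$ with the following property: if all the gaps are at most $2\pi/n_1$, then the convex hull of any set consisting of one point on each side is within $\delta/3$ of $K'$. Fix an even $n\geq n_1+2m$.

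Given $G$, choose the $n$ angles with gaps at most $2\pi/n_1$ as follows: $\beta_0$ is the angle of the first slide, all the angles of the slides occur, and each of them is immediately followed in the list by an angle that is not that of a slide. Put
\[
w_t:=\frac{z_{t+1}+\lambda z_t}{1+\lambda}.
\]
This point is interior to the side $[z_t,z_{t+1}]$. Therefore $w_t-z_t$ is a positive multiple of $u_t$, and
\begin{equation}\label{FAR}
(w_t-z_t)\wedge(w_{t'}-z_t)>0\qquad\forall\,t'\neq t.
\end{equation}

Write $G=G^{(n-1)}\circ\dots\circ G^{(0)}$ in the following way. If $\beta_t$ is the angle of a slide $S_{u_t,h,\ell}$, then $G^{(t)}$ is this slide followed by the translation by a vector $y_t$ satisfying
\begin{equation}\label{OFFSET}
u_t\wedge y_t=-\frac{1+\lambda}{\lambda}\,h.
\end{equation}
For the other values of $t$, $G^{(t)}$ is the translation by some vector $y_t$. This is possible because any initial translation can be moved past the first slide, and each slide is followed by a step whose translation is free.

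For $\varepsilon>0$ put $\varepsilon_t:=\varepsilon(-\lambda)^{t-n}$, $0\leq t\leq n$. Let $P$ be the convex hull of the points
\[
w_t^-:=w_t+\frac{\varepsilon_{t+1}}{1+\lambda}\,y_t\quad(0\leq t<n),\qquad\quad
w_t^+:=w_t+\frac{\varepsilon_{t+1}}{1+\lambda}\,(y_t+\ell u_t),
\]
where $w_t^+$ is included only if $G^{(t)}$ contains a slide, and $\ell$ is its length. For small $\varepsilon$, $P$ is within $\delta$ of $K$. For all vectors $\zeta$ and $y$,
\begin{equation}\label{STEP}
-\lambda(z_t+\varepsilon_t\zeta)+(1+\lambda)\Big(w_t+\frac{\varepsilon_{t+1}}{1+\lambda}\,y\Big)=z_{t+1}+\varepsilon_{t+1}(\zeta+y).
\end{equation}

Let $z=z_t+\varepsilon_t\zeta$, with $\zeta$ in a fixed bounded set and $\varepsilon$ small. We determine the vertex used by $z$. It suffices to check \eqref{SUPPORT} when $w'$ is one of the points generating $P$. By \eqref{FAR}, the inequality holds for $w=w_t^\pm$ and $w'=w_{t'}^\pm$ whenever $t'\neq t$. So if $G^{(t)}$ is a translation, $z$ uses the vertex $w_t^-$.

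If $G^{(t)}$ contains a slide, then \eqref{OFFSET} and $\varepsilon_{t+1}=-\lambda\varepsilon_t$ give $u_t\wedge(z-w_t^\pm)=\varepsilon_t(u_t\wedge\zeta-h)$. Hence
\[
(w_t^+-z)\wedge(w_t^--z)=-\frac{\varepsilon_{t+1}\ell}{1+\lambda}\;u_t\wedge(z-w_t^+)=\frac{\lambda\ell\,\varepsilon_t^2}{1+\lambda}\,(u_t\wedge\zeta-h).
\]
So $z$ uses $w_t^+$ if $u_t\wedge\zeta>h$, and $w_t^-$ if $u_t\wedge\zeta<h$. In all cases, \eqref{STEP} yields
\[
T(z_t+\varepsilon_t\zeta)=z_{t+1}+\varepsilon_{t+1}G^{(t)}(\zeta).
\]

Put $H_1(\zeta):=z_0+\varepsilon\zeta$. Since $n$ is even, $H_1(\zeta)=z_0+\varepsilon_0\lambda^n\zeta$. The partial images of $\lambda^nB'$ along the chain form a bounded set independent of $\varepsilon$. So for small $\varepsilon$ we can compose the $n$ identities above, and we obtain the stated formula. The point at time $t\in\{1,\dots,n-1\}$ is close to $z_t\neq z_0$, which gives the last assertion.
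\end{proof}

\begin{proof}[Proof of Theorem \ref{REAL}]
The number $m$ of Lemma \ref{IDLE} depends only on the pattern and on $R$. Let $n$ be given by Lemma \ref{POLYGON} for $K$, $\delta$ and $m$. It does not depend on $\lambda$.

Given $\lambda$, apply Lemma \ref{IDLE} with $\mu:=\lambda^n$ to get $M_0$. For $M\geq M_0$ and $h\in[-R,R]^r$, it provides $G$ and $H_0$, with $\kappa=\mu^M=\lambda^N$. Apply Lemma \ref{POLYGON} to $G$ and to $B':=\bigcup_{0\leq j<M}\mu^jH_0(B)$. The polygon $P$ has at most $n+m\leq2n$ vertices. With $H:=H_1\circ H_0$, we have on every cell
\[
T^{jn}(H(z))=H_1\big(\mu^jH_0(z)\big)\quad(0\leq j<M),\qquad\quad T^{N}(H(z))=H\big(f_{\kappa,h}(z)\big).
\]
This is part 3). The vertices used up to time $N$ depend only on the cell of $z$, which gives part 1). Part 2) follows from the last assertion of Lemma \ref{IDLE} when $t$ is a multiple of $n$, and from the last assertion of Lemma \ref{POLYGON} otherwise.
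\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} Arnoux, P. and Rauzy, G. Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$. {\it Bulletin de la Soci\'et\'e Math\'ematique de France} {\bf 119} (1991) 199--215.

\bibitem{B} Bennett, C.H. Logical reversibility of computation. {\it IBM Journal of Research and Development} {\bf 17} (1973) 525--532.

\bibitem{BD} Bruin, H. and Deane, J.H.B. Piecewise contractions are asymptotically periodic. {\it Proceedings of the American Mathematical Society} {\bf 137} (2009) 1389--1395.

\bibitem{BC} Bugeaud, Y. and Conze, J.-P. Calcul de la dynamique de transformations lin\'eaires contractantes mod 1 et arbre de Farey. {\it Acta Arithmetica} {\bf 88} (1999) 201--218.

\bibitem{DGG} Del Magno, G., Gaiv\~ao, J.P. and Gutkin, E. Dissipative outer billiards: a case study. {\it Dynamical Systems} {\bf 30} (2015) 45--69. arXiv:1310.4724.

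\bibitem{G} Gaiv\~ao, J.P. Asymptotic periodicity in outer billiards with contraction. arXiv:1707.01151 (2017).

\bibitem{GP} Gaiv\~ao, J.P. and Pires, B. Multi-dimensional piecewise contractions are asymptotically periodic. arXiv:2405.08444 (2024).

\bibitem{JL} Jain, S. and Liverani, C. Piecewise contractions. arXiv:2404.02371 (2024).

\bibitem{J1} Jeong, I.-J. Outer billiards with contraction: attracting Cantor sets. arXiv:1501.05934 (2015).

\bibitem{J2} Jeong, I.-J. Outer billiards with contraction: regular polygons. arXiv:1502.02359 (2015).

\bibitem{KR} Kruglikov, B. and Rypdal, M. A piece-wise affine contracting map with positive entropy. arXiv:math/0504187 (2005).

\bibitem{LN} Laurent, M. and Nogueira, A. Rotation number of contracted rotations. {\it Journal of Modern Dynamics} {\bf 12} (2018) 175--191.

\bibitem{NP} Nogueira, A. and Pires, B. Dynamics of piecewise contractions of the interval. {\it Ergodic Theory and Dynamical Systems} {\bf 35} (2015) 2198--2215.

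\bibitem{R} Rauzy, G. Nombres alg\'ebriques et substitutions. {\it Bulletin de la Soci\'et\'e Math\'ematique de France} {\bf 110} (1982) 147--178.

\end{thebibliography}

\end{document}
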